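\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\po}{\operatorname{Po}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{The exact capacity for balanced routing of random calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calls arrive at rate $\lambda$ between each pair of nodes of a complete network on $n$ nodes, and have exponential durations. Each call samples $d\ge2$ two-link routes and takes one on which the larger of the two loads is least. Luczak and McDiarmid showed that the link capacity needed to avoid losses over a polynomially long period is $\ln\ln n/\ln d+O(1)$.

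We determine the bounded term exactly, for every $\lambda$ and $d$, when ties between links are broken at random. More precisely, we find the blocking probability to within a factor $1+o(1)$, for every capacity and from every initial state, and we prove a Poisson limit for the number of lost calls. When ties go to the first route sampled, the same results hold for $\lambda\le1$, with a provably different constant.
\end{abstract}

\section{Introduction}

A network which compares a few routes before placing a call needs far less capacity than one which takes the first route available. This is the network form of the power of two choices \cite{abku}. It was established for calls that never end by Luczak, McDiarmid and Upfal \cite{lmu}, and for calls with exponential durations by Anagnostopoulos, Kontoyiannis and Upfal \cite{aku} and by Luczak and McDiarmid \cite{lm}. The last of these papers locates the required capacity at $\ln\ln n/\ln d$, to within an additive constant depending on the traffic, the number $d$ of choices and the time horizon.

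Since $\ln\ln n$ grows so slowly, the constant is a large part of the answer. For balls and bins in continuous time, the maximum load is known to within two values \cite{lmbins}. That proof rests on a contracting coupling, and Luczak and McDiarmid \cite{lm} note that they could not carry the method over to networks. A call occupies two links, so one discrepancy between two copies of a network can give rise to several. In this paper we get around this difficulty and find the required capacity exactly.

\subsection{Our model}

We use the model of \cite{lm}. Fix $\lambda>0$ and an integer $d\ge2$. The node set is $V=\{1,\dots,n\}$. For each ordered pair of distinct nodes $v,w$ there is a link $vw$ with capacity $D=D(n)\ge1$. Calls for each unordered pair $\{u,v\}$ arrive as a Poisson process of rate $\lambda$, and have unit mean exponential durations. A call for $\{u,v\}$ samples $w_1,\dots,w_d$ uniformly, with replacement, from $V\setminus\{u,v\}$. The route via $w_i$ consists of the links $uw_i$ and $vw_i$. All these random choices are independent.

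The \emph{balanced dynamic alternative routing} algorithm, BDAR, selects a sampled route minimising the larger of its two loads. The call is lost if this route contains a saturated link, that is, one with load $D$. The state $X_t$ records the number of calls on each route at time $t$, and $x(e)$ denotes the load of link $e$ in state $x$.

Ties are broken arbitrarily in \cite{lm}. We shall see that the exact answer depends on how they are broken, so a rule must be specified. Give the $i$th route the \emph{score}
\[
\max\{x(uw_i)+U_i,\ x(vw_i)+U_i'\},
\]
where the \emph{marks} $U_i,U_i'$ are uniform on $(0,1)$ and are independent for different $i$ and different calls. The route with least score is selected, and the call is accepted if this score is below $D$.
\begin{itemize}
\item Under the \emph{link rule}, $U_i$ and $U_i'$ are independent. Thus equally loaded links are ranked in random order.
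\item Under the \emph{route rule}, $U_i=U_i'$. This gives the same Markov chain as choosing the first best route in the list.
\end{itemize}
Throughout the paper we make the following assumption.
\begin{quote}
(H) Either the link rule is used and $\lambda>0$ is arbitrary, or the route rule is used and $\lambda\le1$ (or $\lambda\le3$, if $d=2$).
\end{quote}

\subsection{Our results}

The answers involve one constant, which we define first. Let $1\le D\le\infty$, and let $p',p$ be laws on the integers $k$ with $0\le k\le D$. Draw $d$ independent pairs of loads from $p'\otimes p$, and score them as above. Let $J_k(p',p)$ be the probability that the pair with least score has score below $D$ and second coordinate $k$. Write $J_k(p)=J_k(p,p)$. If link loads were independent, their equilibrium law would satisfy
\begin{equation}\label{fix}
(k+1)p_{k+1}=\lambda J_k(p)\qquad(0\le k<D).
\end{equation}

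\begin{proposition}\label{propfix}
For each $1\le D\le\infty$, exactly one law $\pi^D$ satisfies \eqref{fix}. There is a constant $\gamma>0$, depending on $\lambda$, $d$ and the rule, such that $q_k=\sum_{j\ge k}\pi^\infty_j$ satisfies
\begin{equation}\label{tail}
2q_k\sim(k/\lambda)^{1/(d-1)}e^{-\gamma d^k}\qquad\text{as }k\to\infty.
\end{equation}
Where \textup{(H)} allows both rules, $\gamma$ is strictly larger for the link rule.
\end{proposition}

In the theorems below, $\kappa=\kappa(\lambda,d)$ is a constant and $t_0=\kappa\ln(nD)$ is a burn-in time. The initial state is arbitrary, and all estimates are uniform over initial states and times. In equilibrium no burn-in is needed.

Given $K>0$, let $j=\lfloor (K+1)/(d-1)\rfloor$, and put
\[
D^*(n)=\log_d\frac{\ln n}{\gamma}+j-1+\log_d\bigl(K+2-j(d-1)\bigr).
\]

\begin{theorem}\label{thmcap}
Fix $K>0$ and $\varepsilon>0$, and let $t_1\ge t_0$.
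\begin{enumerate}
\item[(a)] If $D\ge D^*(n)+\varepsilon$, then the expected number of calls lost during $[t_1,t_1+n^K]$ is $n^{-\Omega(1)}$.
\item[(b)] If $D\le D^*(n)-\varepsilon$, then, with probability tending to $1$, at least $n^{\Omega(1)}$ calls are lost during $[t_1,t_1+n^K]$.
\end{enumerate}
\end{theorem}

So the capacity required is exactly $\lceil D^*(n)\rceil$ whenever $D^*(n)$ stays away from the integers. The next theorem also settles the remaining cases. Let
\[
T_d(\xi)=\E[\po(\xi)^d]=\sum_{m=1}^d\stir dm\xi^m,
\]
where the coefficients are Stirling numbers of the second kind. Let $h=h(n)$ be the least integer with $\gamma d^h\ge\frac34\ln n$, let $\xi_k=n(k/\lambda)^{1/(d-1)}e^{-\gamma d^k}$, and define
\[
\beta=\beta(n,D)=
\begin{cases}
n^{-d}\,T_d(\xi_D),& D\le h,\\[4pt]
n^{-d}\,T_d(\xi_h)\,\dfrac{h!}{D!}\Bigl(\dfrac{\lambda}{(n-2)^{d-1}}\Bigr)^{D-h},& D\ge h.
\end{cases}
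\]
Let $b(x)$ be the probability that a call arriving in state $x$ is lost.

\begin{theorem}\label{thmblock}
Let $D=D(n)\to\infty$, at any speed.
\begin{enumerate}
\item[(a)] For $t\ge t_0$ we have $\E\, b(X_t)=(1+o(1))\beta$.
\item[(b)] Fix $K>0$, let $t_1\ge t_0$, and let $N_F$ be the number of calls lost during $[t_1,t_1+n^K]$. Put $\nu=\lambda\binom n2n^K\beta$. Then $\E N_F\sim\nu$. If $\nu\to\infty$, then $N_F/\nu\to1$ in probability. If $\nu\to\nu_0<\infty$, then $N_F$ converges in distribution to $\po(\nu_0)$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following description of the whole network. Let $P_{uv}$ be the empirical law of the pairs $(x(uw),x(vw))$, $w\ne u,v$. Let $P^w$ be the empirical law of the loads $x(vw)$, $v\ne w$. We write $|\cdot|_1$ for the $\ell_1$ norm.

\begin{theorem}\label{thmprofile}
There is a constant $c=c(\lambda,d)\in(0,1)$ such that the following holds for all large $n$, all $D\ge1$ and all $t\ge t_0$. With probability at least $1-\exp(-n^c)$, the state $X_t$ satisfies
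\[
|P_{uv}-\pi^D\otimes\pi^D|_1\le n^{-c}\quad\text{and}\quad |P^w-\pi^D|_1\le n^{-c}
\]
for all $u\ne v$ and all $w$. In particular, for fixed $D$ the blocking probability tends to $(1-(1-\pi^D_D)^2)^d$.
\end{theorem}

The closest earlier result is Theorem 1.3 of \cite{lm}. It gives the two conclusions of Theorem \ref{thmcap} for $D\ge\log_d\ln n+C$ and $D\le\log_d\ln n-C$ respectively, where $C=C(\lambda,d,K)$. It allows any tie-breaking rule, and its lower bound applies to any way of choosing among the $d$ routes. By the last assertion of Proposition \ref{propfix}, there is no exact threshold common to all tie-breaking rules.

Fixed-point approximations for alternative routing were studied by Gibbens, Hunt and Kelly \cite{ghk}. Crametz and Hunt \cite{ch} and Luczak \cite{l} justified the associated differential equations for nearly homogeneous initial states, over bounded or slowly growing periods. Brightwell and Luczak \cite{bl} treated the equilibrium of a related model, with direct links and fixed capacity, when $\lambda<1/(8d+4)$ or $\lambda$ is very large compared with the capacity. For the present model with the link rule, Theorem \ref{thmprofile} places no restriction on the arrival rate, the capacity or the initial state.

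\subsection{Some notation}

Put $N=n-2$ and $\Lambda=d\lambda+1$, and let $\cL$ be the generator of $(X_t)$. We regard the link $vw$ as lying in \emph{row} $v$ and \emph{column} $w$. The two links of a route lie in the same column, so each transition affects only one column.

In a state $x$, let $\cS_k(v)=\{w:x(vw)\ge k\}$ and $S_k(v)=|\cS_k(v)|$. Let $S_k(u,v)$ be the size of $(\cS_k(u)\cup\cS_k(v))\setminus\{u,v\}$, and let $C_k(w)$ be the number of links in column $w$ with load at least $k$. Thus
\begin{equation}\label{bformula}
b(x)=\binom n2^{-1}\sum_{\{u,v\}}\bigl(S_D(u,v)/N\bigr)^d.
\end{equation}
Inside probabilities and expectations, functions of the state are evaluated at $X_t$.

For a law $P$ on pairs of loads, consider a route with loads $(j,k)$ and $d-1$ independent rivals with loads drawn from $P$. Let $\phi[P](j,k)$ be $d$ times the probability that its score is below $D$ and below all the rival scores. This function takes values in $[0,d]$, and is symmetric and nonincreasing in $j$ and $k$. It is unchanged if $P$ is transposed, and is $d^2$-Lipschitz in $P$. We have
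\begin{equation}\label{Jphi}
J_k(p',p)=p_k\sum_jp'_j\,\phi[p'\otimes p](j,k).
\end{equation}
The rate at which calls are placed on the link $vw$ is
\begin{equation}\label{rate}
a(vw)=\frac\lambda N\sum_{u\ne v,w}\phi[P_{uv}]\bigl(x(uw),x(vw)\bigr).
\end{equation}
Hence $a(e)\le d\lambda$ always, and
\begin{equation}\label{ratebound}
a(e)\le d\lambda\bigl(2\max_vS_k(v)/N\bigr)^{d-1}\qquad\text{if }x(e)\ge k.
\end{equation}

Constants may depend on $\lambda$ and $d$, and $n$ is always large. A quantity is \emph{negligible} if it is at most $\exp(-n^{\Omega(1)})$. An event holds \emph{with very high probability} (w.v.h.p.) if its complement has negligible probability. A statement holds \emph{at late times} if, for some constant $C=C(\lambda,d)$, it holds at each time $t\ge C\ln(nD)$, uniformly in $t$ and in the initial state. We shall increase $C$ only a bounded number of times.

\subsection{Overview of the proofs}

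Section \ref{secprelim} contains moment bounds, a concentration lemma and three comparison inequalities. In Section \ref{secfix} we study \eqref{fix} and prove Proposition \ref{propfix}.

Theorem \ref{thmprofile} is proved in Section \ref{secprofile}. The main idea is to compare different parts of one copy of the network. Two columns compete against the same rival routes, and once the rivals are given, a discrepancy between the columns can move but cannot multiply. So all columns become alike. Two rows then meet the same partner links, and so all rows become alike. Only at this point does a single differential equation describe the network, and that equation is a contraction.

Theorem \ref{thmblock}(a) is proved in Section \ref{secblock}. Theorem \ref{thmprofile} controls all but a bounded number of the load levels up to $h$. We cross the remaining ones by a form of the layered induction of \cite{abku,lm} which loses only a factor $1+o(1)$ at each step. At level $h$ the counts $S_h(u,v)$ are close to Poisson, which accounts for $T_d$. Above level $h$ a link climbs mainly when a call samples the same intermediate node $d$ times. Finally, in Section \ref{seclost} we count lost calls.

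\section{Preliminary results}\label{secprelim}

\subsection{Inequalities}

Let $Z$ be the number of calls on some set of routes, and let $a$ be the rate at which calls are placed on these routes. Then
\begin{equation}\label{binom}
\cL\binom Zj=a\binom Z{j-1}-j\binom Zj.
\end{equation}

\begin{lemma}\label{lemdom}
Let $Z_1,\dots,Z_m$ count the calls on disjoint sets of routes. Suppose that calls are placed on the $i$th set at rate at most $a_i$ in every state, and that $Z_i\le z_i$ at time $0$. Then at time $t$,
\[
\E\prod_i\binom{Z_i}{j_i}\le\prod_i\frac{(a_i+z_ie^{-t})^{j_i}}{j_i!}.
\]
\end{lemma}

\begin{proof}
A transition changes at most one $Z_i$, so $\cL$ acts on the product by the product rule. Thus \eqref{binom} gives linear differential inequalities for the left-hand sides. The right-hand sides satisfy them with equality, and are at least as large at time $0$. Now use induction on $\sum_ij_i$.
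\end{proof}

Let $t\ge\ln(nD)$. For links $e_1,\dots,e_m$ in distinct columns, the lemma gives
\begin{equation}\label{crude}
\E\prod_i\binom{X_t(e_i)}{j_i}\le\prod_i\frac{\Lambda^{j_i}}{j_i!}.
\end{equation}
Hence $\E X_t(e)^r\le T_r(\Lambda)\le(\Lambda+r)^r$. By H\"older's inequality, for any links $e_1,\dots,e_r$, distinct or not,
\begin{equation}\label{holder}
\E\prod_{i=1}^rX_t(e_i)\le(\Lambda+r)^r.
\end{equation}
The lemma also shows that, at time $t$,
\begin{equation}\label{counts}
\pr(\text{at least $j$ calls for }\{u,v\})\le\frac{\Lambda^j}{j!},\qquad
\pr(\text{at least $j$ calls via }w)\le\frac{(\Lambda n)^j}{j!}.
\end{equation}

\subsection{Concentration over a short period}

We use Bernstein's inequality for martingales, in the form of \cite[Lemma 2.1]{vdg}. If a martingale $M$ has jumps bounded by $B$ and predictable quadratic variation at most $W$ at time $t$, then
\begin{equation}\label{bern}
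\pr(|M_t-M_0|\ge y)\le2\exp\bigl(-y^2/(2W+2By)\bigr).
\end{equation}
The next lemma follows the method of Luczak \cite{l}. Put
\[
c_0=\min\{1/4,\ 1/(20d^2\lambda)\},\qquad \tau=c_0\ln n.
\]

\begin{lemma}\label{lemconc}
Suppose that $D\le n^{1/100}$ and that $X_0$ is deterministic. Let $\Gamma$ be a column or the union of two rows, and let $f$ satisfy
\[
|f(x)-f(x')|\le\frac dN\,\bigl|\{e\in\Gamma:x(e)\ne x'(e)\}\bigr|.
\]
Then for each $t\le\tau$, w.v.h.p.\ $|f(X_t)-\E f(X_t)|\le n^{-1/4}$.
\end{lemma}

\begin{proof}
Run two copies of the process from states differing by one call, with the same arrivals, samples, marks and durations. Declare the two links of the extra call infected. Whenever a new call inspects an infected link, infect all the links it inspects. An uninfected link carries the same calls in both copies.

A link is inspected at rate at most $d\lambda$. A link outside $\Gamma$ is inspected together with a link of $\Gamma$ at rate $O(1/n)$. So the mean number $i$ of infected links, and the mean number $i_\Gamma$ of those in $\Gamma$, satisfy
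\[
i'\le2d^2\lambda\, i,\qquad i_\Gamma'\le2d^2\lambda\, i_\Gamma+O(i/n).
\]
Since $e^{2d^2\lambda\tau}\le n^{1/10}$, we have $i_\Gamma\le n^{1/9}$ on $[0,\tau]$. If the extra call avoids $\Gamma$, then $i_\Gamma\le n^{-8/9}$.

Now consider the martingale $M_s=\E[f(X_t)\mid X_s]$, $s\le t$. Transitions on routes meeting $\Gamma$ occur at rate $O(nD)$ and cause jumps of size $O(n^{-8/9})$. Other transitions occur at rate $O(n^2D)$ and cause jumps of size $O(n^{-17/9})$. The predictable quadratic variation is therefore $O(\tau Dn^{-7/9})\le n^{-3/4}$, and we apply \eqref{bern}.
\end{proof}

\subsection{Comparing birth-and-death equations}

In this subsection $D$ is finite. For laws $p,\tilde p$ on $\{0,\dots,D\}$ with distribution functions $F,\tilde F$, let
\[
\|p-\tilde p\|=\sum_k|F_k-\tilde F_k|,\qquad s_k=\operatorname{sgn}(F_k-\tilde F_k).
\]
Note that $s_D=0$ and $\frac12|p-\tilde p|_1\le\|p-\tilde p\|\le D$. We say that a continuously differentiable curve of laws $p(t)$ has \emph{flux} $A(t)$ if
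\[
F_k'=-A_k+(k+1)p_{k+1}\qquad(0\le k<D).
\]
If $p$ and $\tilde p$ have fluxes $A$ and $\tilde A$, then for almost all $t$,
\begin{equation}\label{basic}
\frac d{dt}\|p-\tilde p\|\le-\|p-\tilde p\|+\sum_ks_k(\tilde A_k-A_k).
\end{equation}
Indeed, with $\delta=F-\tilde F$, the departure terms contribute at most $\sum_{k<D}(k+1)(|\delta_{k+1}|-|\delta_k|)=-\sum_k|\delta_k|$.

The \emph{quantile coupling} of $p$ and $\tilde p$ is given by $Y=\min\{k:F_k\ge\zeta\}$ and $\tilde Y=\min\{k:\tilde F_k\ge\zeta\}$, with $\zeta$ uniform on $(0,1)$. If $Y<\tilde Y$ then $F_Y\ge\zeta>\tilde F_Y$. By this and symmetry,
\begin{equation}\label{signs}
Y<\tilde Y\ \Rightarrow\ s_Y=1,\qquad \tilde Y<Y\ \Rightarrow\ s_{\tilde Y}=-1.
\end{equation}
In particular $s_{\tilde Y}\le s_Y$ always.

Part (c) of the next lemma adapts the coupling argument for balls and bins in \cite[Lemma 3.1]{lmbins}. Part (b) uses the fact that a route has only two links. A similar absence of branching underlies the disagreement argument for matchings in \cite{vdb}.

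\begin{lemma}\label{lemsigns}
\begin{enumerate}
\item[(a)] If $a_k\ge0$ is nonincreasing in $k$, then $\sum_ks_k(\tilde p_k-p_k)a_k\le0$.
\item[(b)] Let $(Y',\tilde Y')$ be the quantile coupling of a second pair of laws, with signs $s'$. If $\phi\ge0$ is nonincreasing in both arguments, then
\[
(s_{\tilde Y}+s'_{\tilde Y'})\,\phi(\tilde Y,\tilde Y')\le(s_Y+s'_{Y'})\,\phi(Y,Y').
\]
\item[(c)] For every law $p'$, we have $\sum_ks_k\bigl(J_k(p',\tilde p)-J_k(p',p)\bigr)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{signs}, $s_{\tilde Y}a_{\tilde Y}\le s_Ya_Y$. Take expectations.

(b) Write the claim as $\tilde\sigma\tilde\phi\le\sigma\phi$. We have $\tilde\sigma\le\sigma$, which settles the case $\phi=\tilde\phi$. If $\phi>\tilde\phi$, then $Y<\tilde Y$ or $Y'<\tilde Y'$. So $\sigma\ge0$, and $\tilde\sigma\tilde\phi\le\sigma\tilde\phi\le\sigma\phi$. If $\phi<\tilde\phi$, then similarly $\tilde\sigma\le0$, and $\tilde\sigma\tilde\phi\le\tilde\sigma\phi\le\sigma\phi$.

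(c) Perform the two experiments with the same marks and the same first coordinates. For the second coordinates use independent quantile couplings $(Y_i,\tilde Y_i)$, $1\le i\le d$. Represent loss by an option $0$ with score $D$, and set $Y_0=\tilde Y_0=D$. Let $i$ and $j$ be the winning options for $p$ and $\tilde p$. The sum in question is $\E[s_{\tilde Y_j}-s_{Y_i}]$.

If $i=j$ the integrand is nonpositive. If $i\ne j$, then in passing from $p$ to $\tilde p$ either the score of $i$ rose or the score of $j$ fell. So $Y_i<\tilde Y_i$ or $\tilde Y_j<Y_j$. By \eqref{signs}, the integrand is again nonpositive.
\end{proof}

\section{The fixed point}\label{secfix}

Put $\Psi(y)=1-(1-y)^d$ and $\psi=\Psi'$. Assumption (H) is needed only for the following lemma.

\begin{lemma}\label{lemcontract}
Let $D<\infty$, and let $p$ and $\tilde p$ have means at most $\lambda+1/10$. Then
\[
\lambda\sum_ks_k\bigl(J_k(\tilde p)-J_k(p)\bigr)\le\tfrac9{10}\|p-\tilde p\|.
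\]
\end{lemma}

\begin{proof}
Consider first the link rule. A load $Y$ and its mark $U$ can be generated from one uniform variable $\zeta$, by taking $Y$ to be the quantile and $U=(\zeta-F_{Y-1})/p_Y$. Then $Y+U$ is a strictly increasing function of $\zeta$. So the winning pair is the one minimising $\max\{\zeta_i,\zeta_i'\}$, whatever the law $p$ is. The winning values $(\zeta,\zeta')$ have the symmetric density $\psi(\max\{\zeta,\zeta'\}^2)$. Apply the pointwise inequality of Lemma \ref{lemsigns}(b) at these values, with $\phi$ the indicator that both loads are below $D$. Taking expectations shows that the sum in the lemma is at most $0$.

Now consider the route rule. Splitting according to the larger load on the winning route gives
\begin{equation}\label{Broute}
B_k:=\sum_{j\le k}J_j(p)=\Psi(F_k^2)+F_k\sum_{k<m<D}G(F_{m-1},F_m),\qquad
G(y,z)=\frac{\Psi(z^2)-\Psi(y^2)}{y+z}.
\end{equation}
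Here $G$ is a polynomial. For $y<z$, let $\theta=(z-y)/(z+y)$, and let $\bar\psi$ be the mean of the decreasing function $\psi$ on $[y^2,z^2]$. Then
\[
\partial_yG=-\psi(y^2)+\theta\bigl(\psi(y^2)-\bar\psi\bigr),\qquad
\partial_zG=\psi(z^2)-\theta\bigl(\bar\psi-\psi(z^2)\bigr)\le\psi(z^2).
\]
Write $\partial_m=\partial/\partial F_m$ for $m<D$. We have $\partial_mB_k=0$ for $k>m$, and $r_m:=\partial_mB_m\ge0$. For $k<m$ we have $\partial_mB_k=F_k\sigma_m$, where
\[
\sigma_m=\partial_zG(F_{m-1},F_m)+\mathbf 1_{\{m<D-1\}}\,\partial_yG(F_m,F_{m+1}).
\]
Therefore, with $F_{-1}=0$,
\[
\mu_m:=-\partial_mJ_m+\sum_{k\ne m}|\partial_mJ_k|=2F_{m-1}\sigma_m^+-\mathbf 1_{\{m=D-1\}}\,r_m.
\]
By integrating along the segment from $p$ to $\tilde p$, it is enough to show that $\lambda\mu_m\le9/10$ on this segment.

Clearly $\mu_0\le0$. Also $\mu_{D-1}\le0$, since $r_{D-1}=2F_{D-1}\psi(F_{D-1}^2)$. For the other values of $m$, with $y=F_m$ and $z=F_{m+1}$,
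\[
\mu_m\le2y\theta\bigl(\psi(y^2)-\bar\psi\bigr).
\]
If $d=2$, this equals $2y(z-y)^2\le8/27$, which suffices for $\lambda\le3$. If $\lambda\le1$, then $y\ge F_1\ge0.45$ by Markov's inequality. So $\psi(y^2)\le d(0.8)^{d-1}\le2.05$. Also $y\theta\le y(1-y)/(1+y)\le0.18$, and hence $\mu_m\le0.74$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfix}]
By \eqref{Jphi}, $J_k(p)=p_k\alpha_k(p)$, where $\alpha_k$ is continuous with values in $[0,d]$. So any solution of \eqref{fix} has $p_k\le(d\lambda)^k/k!$ and $p_0>0$. All its entries are positive, since $J_k(p)\ge p_k^{2d}$ for $k<D$. Its mean is at most $\lambda$, with equality if $D=\infty$.

\emph{Existence and uniqueness.} Let $D<\infty$. Map $p$ to the law whose $k$th entry is proportional to $\prod_{j<k}\lambda\alpha_j(p)/(j+1)$. Brouwer's theorem gives a solution of \eqref{fix}. It is unique by \eqref{basic} and Lemma \ref{lemcontract}, applied to constant curves. Any limit point of the laws $\pi^D$ is a solution for $D=\infty$.

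Next let $\pi$ be any solution for a capacity $D'$ with $D<D'\le\infty$. Let $q=\sum_{j\ge D}\pi_j$, and let $\tilde p$ be the law of $\min\{Y,D\}$, where $Y$ has law $\pi$. Unless all $d$ pairs contain a load at least $D$, the experiment for $\pi$ with capacity $D'$ and that for $\tilde p$ with capacity $D$ have the same outcome. The exceptional event has probability at most $(2q)^d$. Also
\[
D\sum_{j>D}\pi_j\le\lambda\sum_{k\ge D}J_k(\pi)\le\lambda(2q)^d.
\]
So the constant curve $\tilde p$ has flux within $2\lambda(2q)^d$ of $\lambda J(\tilde p)$ in $\ell_1$. Now \eqref{basic} and Lemma \ref{lemcontract} give
\begin{equation}\label{trunc}
\|\pi^D-\tilde p\|\le20\lambda(2q)^d.
\end{equation}
Letting $D\to\infty$ proves uniqueness for infinite capacity. We also obtain
\begin{equation}\label{qD}
\sum_{j\ge k}\pi^D_j=q_k+O(q_D^d)\qquad(k\le D).
\end{equation}

\emph{The tail.} Let $D=\infty$. The winning pair contains a load at least $k$ with probability $(2q_k-q_k^2)^d$. It contains two such loads with probability $O(q_k^{d+1})$. Summing \eqref{fix} and using symmetry, we get
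\begin{equation}\label{summed}
(k+1)q_{k+1}+\sum_{j\ge k+2}q_j=\lambda\sum_{j\ge k}J_j(\pi^\infty)=\lambda2^{d-1}q_k^d\bigl(1+O(q_k)\bigr).
\end{equation}
So $q_{k+1}=O(q_k^d)$, the sum on the left is $O(q_{k+1}^d)$, and
\begin{equation}\label{rec}
2q_{k+1}=\frac{\lambda}{k+1}(2q_k)^d\bigl(1+O(q_k)\bigr).
\end{equation}
Thus $y_k=\ln(2q_k)-\ln(k/\lambda)/(d-1)$ satisfies $y_{k+1}=dy_k+O(1/k)$. It follows that $y_k/d^k$ has a limit $-\gamma$, and that $y_k=-\gamma d^k+O(1/k)$. Since $y_k\to-\infty$, we have $\gamma>0$. This proves \eqref{tail}.

\emph{The two rules.} For the link rule, the density found in Lemma \ref{lemcontract} gives $\sum_{j\ge k}J_j=\Theta(q_k)$, where
\[
\Theta(1-y)=1-\Psi(y^2)-y\int_y^1\psi(w^2)\,dw.
\]
The polynomial $\Theta$ is increasing on $[0,1]$, and $\Theta(q)\sim2^{d-1}q^d$ as $q\to0$. For $y<z$,
\[
G(y,z)=\int_y^z\psi(w^2)\frac{2w}{y+z}\,dw<\int_y^z\psi(w^2)\,dw.
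\]
So by \eqref{Broute}, the route rule has $\sum_{j\ge k}J_j>\Theta(q_k)$ for $k\ge1$.

Let $z_k=\sum_{j\ge k}(q_j^{\rm route}-q_j^{\rm link})$. Then $z_1=0$ and $z_k\to0$. Subtracting the two cases of \eqref{summed} gives
\[
z_{k+1}+k(z_{k+1}-z_{k+2})+\lambda\theta_k(z_{k+1}-z_k)>0\qquad(k\ge1),
\]
where $\theta_k\ge0$ is a value of $\Theta'$ between the two values of $q_k$. This excludes a nonpositive minimum at any index $k+1\ge2$. So $z_k>0$ for $k\ge2$, and $\gamma^{\rm route}\le\gamma^{\rm link}$.

Suppose that equality holds. Then $z_k=o(q_k)$ and $\theta_k\sim d2^{d-1}q_k^{d-1}$, by \eqref{tail}. But $(k+1+\lambda\theta_k)z_{k+1}>\lambda\theta_kz_k$. With \eqref{rec}, this gives $z_{k+1}/q_{k+1}\ge(d-o(1))z_k/q_k$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmprofile}}\label{secprofile}

Let $L=\lfloor n^{c_0/100}\rfloor$. Suppose first that $D\le L$, and that $X_0$ is deterministic with at most $L$ calls for each pair of nodes. We shall prove the conclusion at time $\tau$.

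Call a function on $[0,\tau]$ \emph{small} if it is bounded by $L^2(\ln n)^{O(1)}e^{-t}$, uniformly over the nodes involved. For vectors we use the $\ell_1$ norm. Note that $n^{-1/4}\le e^{-t}$ on $[0,\tau]$. Also, if $y\ge0$, $y(0)\le L$, and $y'+y$ is bounded above by a small function, then $y$ is small.

\subsection{Deterministic rates}

Let $p^{vw}(t)$ be the law of $X_t(vw)$. Let $\bar P_{uv}=\E P_{uv}$ and $\bar\phi_{uv}=\phi[\bar P_{uv}]$, and put
\[
\bar a_k(vw)=\frac\lambda N\sum_{u\ne v,w}\sum_jp_j^{uw}\,\bar\phi_{uv}(j,k).
\]
This is nonincreasing in $k$. Apply Lemma \ref{lemconc} to each entry of each $P_{uv}$. Apply it also, for each $k$, to the function $N^{-1}\sum_u\bar\phi_{uv}(x(uw),k)$ of column $w$. By \eqref{rate},
\begin{equation}\label{det}
\E\bigl|a(vw)-\bar a_{X_t(vw)}(vw)\bigr|=O(L^2n^{-1/4}).
\end{equation}
So $p^{vw}$ has flux $(p_k^{vw}\bar a_k(vw))_k$, up to a small error.

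Now consider the pair $(X_t(uw),X_t(vw))$. Its coordinates jump together at rate at most $d\lambda/N$ plus the number of calls for $\{u,v\}$ via $w$. Averaged over $w$, this rate has mean $O(L/n)$. Apart from these jumps and the error \eqref{det}, the law of the pair obeys the forward equation of two independent birth-and-death chains. These have birth rates $\bar a_k(uw)$ and $\bar a_k(vw)$, and death rate $k$.

Markov transition operators do not increase the $\ell_1$ norm. So the law of the pair differs from a product law by at most the time integral of the errors. The same then holds, up to a factor $3$, for the product of its own marginals. Hence
\begin{equation}\label{indep}
\bar P_{uv}-\frac1N\sum_{w\ne u,v}p^{uw}\otimes p^{vw}\quad\text{is small.}
\end{equation}

\subsection{Comparing columns}

Fix $w\ne w'$. Let $V'=V\setminus\{w,w'\}$, and let
\[
\Delta=\frac1N\sum_{v\in V'}\|p^{vw}-p^{vw'}\|.
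\]
For $v\in V'$, let $(Y_v,\tilde Y_v)$ be independent quantile couplings of $p^{vw}$ and $p^{vw'}$, with signs $s^v$. The terms $u\in\{w,w'\}$ contribute $O(1/n)$ to the rates $\bar a$. So by \eqref{basic}, up to a small error,
\[
\Delta'+\Delta\le\frac\lambda{N^2}\sum_{\substack{u,v\in V'\\u\ne v}}
\E\bigl[s^v_{\tilde Y_v}\bar\phi_{uv}(\tilde Y_u,\tilde Y_v)-s^v_{Y_v}\bar\phi_{uv}(Y_u,Y_v)\bigr].
\]
We have $\bar\phi_{uv}(j,k)=\bar\phi_{vu}(k,j)$. By Lemma \ref{lemsigns}(b), the terms for $(u,v)$ and $(v,u)$ therefore have a nonpositive sum. Thus $\Delta$ is small.

It follows that $\max_k|\bar a_k(vw)-\bar a_k(vw')|=O(\Delta+1/n)$ is small for every $v\in V'$. By \eqref{basic} and Lemma \ref{lemsigns}(a), each $\|p^{vw}-p^{vw'}\|$ is small. Let $p^v$ be the average of $p^{vw}$ over $w\ne v$. Using \eqref{indep}, we conclude that
\begin{equation}\label{cols}
p^{vw}-p^v\quad\text{and}\quad\bar P_{uv}-p^u\otimes p^v\quad\text{are small.}
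\end{equation}

\subsection{Comparing rows}

By \eqref{Jphi} and \eqref{cols}, up to a small error $p^v$ has flux
\[
\frac\lambda n\sum_{u\in V}J(p^u,p^v).
\]
Compare $p^v$ with $p^{v'}$ using \eqref{basic}, and apply Lemma \ref{lemsigns}(c) for each $u$. This shows that $\|p^v-p^{v'}\|$ is small. Consequently $p^v$ has flux $\lambda J(p^v)$, up to a small error.

Calls with one end $v$ arrive at rate $\lambda(n-1)$, so $p^v$ has mean at most $\lambda+Le^{-t}$. Thus Lemma \ref{lemcontract} applies to $p^v$ and $\pi^D$ on $[\tau/2,\tau]$. On this interval $y=\|p^v-\pi^D\|$ satisfies $y'\le-y/10$, up to a small error. Hence
\[
y(\tau)\le Le^{-\tau/20}+L^2n^{o(1)}e^{-\tau/2}\le n^{-c_0/30}.
\]
By \eqref{cols}, the means of $P_{uv}$ and $P^w$ at time $\tau$ are within $O(n^{-c_0/30})$ of $\pi^D\otimes\pi^D$ and $\pi^D$. By Lemma \ref{lemconc}, w.v.h.p.\ all the $P_{uv}$ and $P^w$ are within $O(L^2n^{-1/4})$ of their means. This is the required conclusion.

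\subsection{The general case}

Now let $D$ and $X_0$ be arbitrary, and let $t\ge\ln(nD)+\tau$. By \eqref{crude} and \eqref{counts}, w.v.h.p.\ at time $t-\tau$ each pair of nodes has at most $L$ calls and each link has load less than $L/2$. If $D\le L$, we start the argument above at that time.

Suppose that $D>L$. W.v.h.p.\ no link is inspected by more than $L/2$ calls during $[t-\tau,t]$. In that case the process agrees on this interval with the process of capacity $L$ started from $X_{t-\tau}$. Finally, $|\pi^L-\pi^D|_1$ is negligible by \eqref{trunc}. The last assertion of the theorem follows from \eqref{bformula}. \qed

\section{Proof of Theorem \ref{thmblock}(a)}\label{secblock}

Let $c$ be as in Theorem \ref{thmprofile}, and let $\ell$ be the largest integer with $\gamma d^\ell\le\frac c2\ln n$. By \eqref{tail}, $2nq_k\sim\xi_k$ as $k\to\infty$. Moreover
\[
1\le h-\ell=O(1),\qquad \xi_k\ge n^{1/4}\ \ (\ell\le k<h),\qquad n^{-d}\le\xi_h\le n^{0.26},
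\]
and $n^{-c/2}\le q_\ell\le n^{-c/(2d)+o(1)}$.

Suppose that $D\le\ell$. By Theorem \ref{thmprofile} and \eqref{qD}, at late times w.v.h.p.\ $S_D(u,v)\sim\xi_D$ for all $u\ne v$. Since $\xi_D\ge\sqrt n$, the result follows from \eqref{bformula}.

From now on let $D>\ell$. With $c_1=c/(3d)$, Theorem \ref{thmprofile} shows that at late times w.v.h.p.
\begin{equation}\label{colbound}
\max_wC_\ell(w)\le n^{1-c_1}.
\end{equation}

\subsection{A moment bound}

Let $R$ be a set of one or two nodes. For a column $w$ and a sequence $\mathbf j=(j_1,\dots,j_m)$, put
\[
y_w(j)=\sum_{v\in R\setminus\{w\}}\binom{x(vw)}j,\qquad
\Pi_{\mathbf j}=\sum_{w_1,\dots,w_m\text{ distinct}}\ \prod_{i=1}^my_{w_i}(j_i).
\]
For the empty sequence, $\Pi=1$. We write $\Pi_{k,m}$ when all $m$ entries equal $k$.

\begin{lemma}\label{lemmom}
Let $1\le k_0<k\le D$ and $1\le m\le n$. Let $I\ge n^{-d}$, $n^{-d}\le\eta\le1/4$ and $t_*\ge\ln(nD)$. Suppose that at each time $t\ge t_*$ the following hold, except with probability at most $(nk)^{-8dmk}$:
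\begin{enumerate}
\item[(i)] the sum of $a(e)$ over the links with load $k_0$ in the rows of $R$ is at most $I$;
\item[(ii)] $a(e)\le\eta$ for each link with load greater than $k_0$.
\end{enumerate}
Put $g_j=(1+3\eta)\,I\,(2\eta)^{j-k_0-1}k_0!/j!$. Then
\[
\E\,\Pi_{k,m}\le\bigl((1+2/n)g_k\bigr)^m\qquad\text{for }t\ge t_*+(2d+6)\ln(nD).
\]
\end{lemma}

\begin{proof}
Consider sequences $\mathbf j$ of length at most $m$, with $k_0<j_i\le k$. Let $\mathbf j-e_i$ be obtained by lowering the $i$th entry by one, and $\mathbf j\setminus i$ by deleting it.

A transition affects only one column, so we may compute $\cL\Pi_{\mathbf j}$ from \eqref{binom} and the product rule. For $z>k_0$ we have $\binom z{k_0}\le(k_0+1)\binom z{k_0+1}$. So when (i) and (ii) hold,
\begin{equation}\label{Pi}
\cL\Pi_{\mathbf j}\le\sum_{i:\,j_i=k_0+1}\bigl(I\,\Pi_{\mathbf j\setminus i}-(1-\eta)j_i\Pi_{\mathbf j}\bigr)
+\sum_{i:\,j_i>k_0+1}\bigl(\eta\,\Pi_{\mathbf j-e_i}-j_i\Pi_{\mathbf j}\bigr).
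\end{equation}
In the remaining states \eqref{Pi} holds after adding $d\lambda\sum_i\Pi_{\mathbf j-e_i}$ on the right. By the Cauchy--Schwarz inequality and \eqref{holder}, this addition has mean at most
\begin{equation}\label{err}
d\lambda m(2n)^m(\Lambda+2mk)^{mk}(nk)^{-4dmk}\le(nk)^{-2dmk}\le\eta\prod_ig_{j_i}.
\end{equation}

Let $\omega(t)=1+n^{d+2}e^{-(t-t_*)/2}$ and $G_j=g_j\omega^{j-k_0}$. For $j=k_0+1$ we have $(1-\eta)jg_j\ge(1+\eta)I$ and $g_j\le I$. For larger $j$ we have $jg_j=2\eta g_{j-1}$. It follows that
\[
G_j'\ge\eta g_j+
\begin{cases}
I-(1-\eta)jG_j,&j=k_0+1,\\
\eta G_{j-1}-jG_j,&j>k_0+1.
\end{cases}
\]
So the products $\prod_iG_{j_i}$ form a supersolution of \eqref{Pi}, with the error \eqref{err} included. At time $t_*$, by \eqref{crude},
\[
\E\Pi_{\mathbf j}\le\prod_i\frac{2n\Lambda^{j_i}}{j_i!}\le\prod_i\frac{n^{2(j_i-k_0)}k_0!}{j_i!}\le\prod_iG_{j_i}.
\]
By induction on $\sum_ij_i$, we get $\E\Pi_{\mathbf j}\le\prod_iG_{j_i}$ for all $t\ge t_*$. At the stated times $\omega\le1+1/(nD)$, so $\omega^D\le1+2/n$.
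\end{proof}

\subsection{Loads up to $h$}

Let $\mathcal H_k$ be the statement that at late times w.v.h.p., for all $v$,
\[
S_k(v)=(1+o(1))nq_k\qquad\text{and}\qquad S_{k+1}(v)=o(nq_k).
\]
By Theorem \ref{thmprofile} and \eqref{qD}, $\mathcal H_\ell$ holds.

\begin{lemma}\label{lemstep}
Let $\ell\le k<\min\{D,h\}$, and suppose that $\mathcal H_k$ holds. Then there is a constant $c'\in(0,1/5)$ such that, at late times:
\begin{enumerate}
\item[(a)] $\E\,\Pi_{k+1,m}\le\bigl((1+o(1))|R|\,nq_{k+1}\bigr)^m$, uniformly over $m\le n^{c'}$;
\item[(b)] $\E\, S_{k+1}(u,v)^d\ge(1-o(1))T_d(\xi_{k+1})$ for all $u\ne v$.
\end{enumerate}
Further, if $k+1<h$ then $\mathcal H_{k+1}$ holds.
\end{lemma}

\begin{proof}
Call a state good if it satisfies \eqref{colbound} and the estimates in $\mathcal H_k$. In a good state, consider a link $vw$ with load $k$. We have
\[
\sum_u|\cS_k(u)\cap\cS_k(v)|\le n^{1-c_1}S_k(v).
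\]
So all but $o(n)$ nodes $u$ satisfy both $x(uw)<k$ and $|\cS_k(u)\cap\cS_k(v)|=o(nq_k)$.

For such a node $u$, under either rule, the route for $\{u,v\}$ via $w$ has a score uniform on $(k,k+1)$. A random route for $\{u,v\}$ has score above $k+z$ with probability $(2(1-z)+o(1))q_k$, uniformly in $z\in[0,1]$. Integrating over $z$, the term for $u$ in \eqref{rate} is $(1+o(1))(2q_k)^{d-1}$. Every other term is at most $d(3q_k)^{d-1}$. Thus
\begin{equation}\label{exactrate}
a(vw)=(1+o(1))\lambda(2q_k)^{d-1}.
\end{equation}
By \eqref{rec}, in a good state every row therefore satisfies
\begin{equation}\label{rowrate}
\sum_{w:\,x(vw)=k}a(vw)=(1+o(1))(k+1)nq_{k+1}.
\end{equation}
Part (a) now follows from Lemma \ref{lemmom} with $k_0=k$, taking $I$ from \eqref{rowrate} and $\eta=d\lambda(3q_k)^{d-1}$ from \eqref{ratebound}. The condition on the failure probability holds when $c'$ is small enough.

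For (b), let $S=S_{k+1}(u,v)$. This changes by steps of $\pm1$, and in every state it decreases at rate at most $(k+1)S$. In a good state it increases at rate at least $I_-=(2-o(1))(k+1)nq_{k+1}$. To see this, use \eqref{exactrate} and \eqref{rowrate}. Only $o(nq_k)$ columns are already counted in $S$, and calls raising both $uw$ and $vw$ from load $k$ occur at total rate $O(q_k^d)$.

On the interval $[t-\ln n,t]$, let $Z$ be an immigration-death process started from $0$, with immigration rate $I_-$ and individual death rate $k+1$. Couple it with the network as follows. When $Z=S$, each decrease of $S$ is matched by a death. When $Z=S$ and the state is good, each immigration is matched by an increase of $S$.

Then $Z\le S$ unless an immigration occurs in a state that is not good. The expected number of such immigrations is negligible. At time $t$, the variable $Z$ is Poisson with mean $(1-o(1))\xi_{k+1}$. Since $\xi_{k+1}\ge n^{-d}$, the exceptional event contributes $o(T_d(\xi_{k+1}))$ to $\E Z^d$, by the Cauchy--Schwarz inequality. This proves (b).

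Finally let $k+1<h$, so that $nq_{k+1}=\Omega(n^{1/4})$. The same comparison for one row gives $S_{k+1}(v)\ge(1-o(1))nq_{k+1}$ w.v.h.p. For $R=\{v\}$, replacing each $y_w(k+1)$ by its minimum with $2$ shows that
\begin{equation}\label{markov}
\Pi_{k+1,m}\ge\bigl(S_{k+1}(v)+S_{k+2}(v)-2m\bigr)_+^m.
\end{equation}
Take $m=\lfloor n^{c'}\rfloor$, and use (a) and Markov's inequality. We find that w.v.h.p.\ $S_{k+1}(v)+S_{k+2}(v)\le(1+o(1))nq_{k+1}$. The two bounds give $\mathcal H_{k+1}$.
\end{proof}

Since $h-\ell=O(1)$, the lemma applies in turn to each $k$ with $\ell\le k<\min\{D,h\}$.

For $R=\{u,v\}$, define
\[
Q_k=\sum_{w\notin R}y_w(k)+\sum_{m=2}^d\stir dm\Pi_{k,m}.
\]
Give each list $(w_1,\dots,w_d)$ of nodes outside $R$ the weight $\prod_wy_w(k)$, where the product is over its distinct entries. The total weight is at most $Q_k$. Hence $S_k(u,v)^d\le Q_k$. By Lemma \ref{lemstep}, at late times
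\begin{equation}\label{levelh}
\E\, S_k(u,v)^d\sim\E\, Q_k\sim T_d(\xi_k)\qquad(\ell<k\le\min\{D,h\}).
\end{equation}
With \eqref{bformula}, this proves Theorem \ref{thmblock}(a) when $D\le h$.

\subsection{Loads above $h$}\label{sechigh}

Now let $D>h$. Put $\rho=\lambda N^{1-d}$, and for $k\ge h$ let
\[
\hat f_k=T_d(\xi_h)\rho^{k-h}h!/k!\ \ge\ n^{-d}\rho^k/k!.
\]
We must show that $N^d\,\E b\sim\hat f_D$ at late times. First we show that high links are isolated.

\begin{lemma}\label{lemiso}
At late times, $\E\,\Pi_{k,m}\le n^{-(k-h)/10}\hat f_k$ for all $h<k\le D$ and $2\le m\le d$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemmom} with $\eta=d\lambda(2n^{0.3}/N)^{d-1}$. Write $g=(1+2/n)g_k$. In both cases below $g\le1$, so it suffices to bound $g^2$.

Suppose that $k\le\ln n$. By Lemma \ref{lemstep}(a) and \eqref{markov}, w.v.h.p.\ $S_h(v)\le n^{0.3}$ for all $v$. By \eqref{ratebound} and \eqref{rowrate}, we may therefore take $k_0=h-1$ and $I=(1+o(1))h\xi_h$. Then $g\le2\xi_h(2\eta)^{k-h}h!/k!$. Since $\eta^2/\rho=O(n^{-0.4})$ and $\xi_h\le n^{0.26}$,
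\[
g^2/\hat f_k\le4\xi_h(4\eta^2/\rho)^{k-h}\le n^{-(k-h)/10}.
\]

Suppose that $k>\ln n$. Take $k_0=\lfloor k/8\rfloor$ and $M=\lceil n^{0.3}\rceil$. By \eqref{crude}, the probability that $S_{k_0}(v)\ge M$ for some $v$ is at most
\[
n\bigl(n\Lambda^{k_0}/k_0!\bigr)^M\le nk^{-kM/10}\le(nk)^{-8d^2k}.
\]
So by \eqref{ratebound} we may take $I=2M\eta$. Then $g\le n(2\eta)^{7k/8}k_0!/k!$. Since $(k_0!)^2\le k!$,
\[
g^2/\hat f_k\le n^{d+2}\bigl((2\eta)^{7/4}/\rho\bigr)^k\le n^{d+2-k/5}\le n^{-k/10}.
\]
In each case $t_*$ can be chosen independently of $k$.
\end{proof}

Write $\bar\E$ for expectation followed by averaging over the pairs $R=\{u,v\}$. Let
\[
f_k(t)=\bar\E\sum_{w\notin R}y_w(k)=\frac N{\binom n2}\sum_e\E\binom{X_t(e)}k.
\]
Let $w^*$ be the intermediate node used by a new call for $R$, and set $y_{w^*}=0$ if the call is lost. By \eqref{binom}, for $h\le k<D$,
\begin{equation}\label{fk}
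f_{k+1}'=\rho W_k-(k+1)f_{k+1},\qquad\text{where }W_k=N^d\,\bar\E\,y_{w^*}(k).
\end{equation}
Put $r_k=f_k/\hat f_k$ for $k>h$, and define $r_h=1$. We shall compare the $r_k$ with the functions $z_k=(1+Ae^{-(t-t_*)})^k$. For any $A$ and $t_*$, these satisfy $z_{k+1}'=(k+1)(z_k-z_{k+1})$.

\emph{Upper bound.} If $y_{w^*}(k)>0$, then $y_w(k)\ge1$ for every sampled node $w$. So $y_{w^*}(k)$ is at most the weight of the sampled list, and $W_k\le\bar\E Q_k$. By \eqref{levelh} and Lemma \ref{lemiso}, from some late time $t_*$ onwards,
\begin{equation}\label{Qbound}
\bar\E Q_k\le(r_k+\epsilon_k)\hat f_k\qquad(h\le k\le D),
\end{equation}
where $\epsilon_k\ge0$ and $\sum_k\epsilon_k=o(1)$. As $\rho\hat f_k=(k+1)\hat f_{k+1}$, equation \eqref{fk} gives
\[
r_{k+1}'\le(k+1)(r_k+\epsilon_k-r_{k+1}).
\]
Take $A=n^{2d+2}$. By \eqref{crude}, $r_k\le z_k$ at time $t_*$. By induction on $k$, we have $r_k\le z_k+\sum_{h\le j<k}\epsilon_j$ for all $t\ge t_*$. So at late times $r_k\le1+o(1)$, uniformly in $k\le D$. By \eqref{bformula} and \eqref{Qbound},
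\[
N^d\,\E b\le\bar\E Q_D\le(1+o(1))\hat f_D.
\]

\emph{Lower bound.} By \eqref{levelh} and the bound just proved, at late times
\[
W_h\ge\bar\E\bigl[S_h(u,v)^d-S_D(u,v)^d\bigr]\ge(1-o(1))\hat f_h.
\]
For $h<k<D$, keep only the lists $(w,\dots,w)$. Exactly $S_D(u,v)$ of them lead to a loss, and always $y_w(k)\le2\binom Dk$. So
\[
W_k\ge f_k-2\binom Dkf_D\ge\Bigl(r_k-\frac{4\rho^{D-k}}{(D-k)!}\Bigr)\hat f_k.
\]
Thus, from some late time $t_*$ onwards, $r_{k+1}'\ge(k+1)(r_k-\epsilon_k'-r_{k+1})$, where $\epsilon_k'\ge0$ and $\sum_k\epsilon_k'=o(1)$. Taking $A=-1$ gives $r_k\ge z_k-\sum_{h\le j<k}\epsilon_j'$. Hence $f_D\sim\hat f_D$ at late times.

It remains to pass from $f_D$ to $b$. Let $Z=\sum_wC_D(w)$ be the number of saturated links, so that $f_D=N\binom n2^{-1}\E Z$. Fix $\varepsilon\in(0,1)$. If $C_D(w)\le\varepsilon N$ for all $w$, then
\[
\binom n2N^db\ge\sum_{\{u,v\}}S_D(u,v)=\sum_w\Bigl(NC_D(w)-\binom{C_D(w)}2\Bigr)\ge(1-\varepsilon)NZ.
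\]
Otherwise some column carries at least $\varepsilon ND/2$ calls. By \eqref{counts}, this has probability at most $D^{-\varepsilon nD/4}=o(\hat f_D/n)$. Since $Z\le n^2$, we obtain $N^d\,\E b\ge(1-\varepsilon-o(1))\hat f_D$. As $\varepsilon$ is arbitrary, the proof is complete. \qed

\section{Proof of Theorems \ref{thmblock}(b) and \ref{thmcap}}\label{seclost}

\subsection{The number of lost calls}

The lost calls form a counting process. Its compensator over $[t_1,t_1+n^K]$ is
\[
H=\lambda\binom n2\int_{t_1}^{t_1+n^K}b(X_t)\,dt.
\]
So $\E N_F=\E H\sim\nu$ by part (a). This also settles the case $\nu\to0$.

Suppose that $\nu$ is bounded away from $0$. Then $\beta\ge n^{-K-3}$, so $D\le h+O(1)$ and $t_0=O(\ln n)$. We claim that for some $c_2>0$, which may depend on $K$, at late times
\begin{equation}\label{second}
\E b^2\le n^{3K/4}\beta^2+n^{-2-c_2}\beta.
\end{equation}

Fix $\delta>0$, small in terms of $K$, $c_1$ and $d$. If $D\le h$, then w.v.h.p.\ $S_D(v)\le3\xi_D+n^\delta$ for all $v$. For $D\le\ell$ this follows from Theorem \ref{thmprofile}. For $D>\ell$ it follows from Lemma \ref{lemstep}(a) and \eqref{markov}, with $m$ a small power of $n$.

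If $D>h$, then w.v.h.p.\ $S_D(v)\le S_{h+1}(v)\le n^\delta$ for all $v$. To see this, apply Lemma \ref{lemmom} as in the first case of Lemma \ref{lemiso}, with $k=h+1$ and $m$ a small power of $n$. This gives $\E\Pi_{h+1,m}\le1$, and we use \eqref{markov} again.

Suppose that $D\le h$ and $\xi_D\ge n^{-K/2}$. Since $T_d(\xi)\ge\max\{\xi,\xi^d\}$, w.v.h.p.\ $b=O(n^{K/2+d\delta}\beta)$. As $\E b\sim\beta$, inequality \eqref{second} follows.

In the remaining cases, either $D>h$, or $D=h$ and $\xi_h<n^{-K/2}$. Let $c_3=\min\{1/10,K/3,c_1\}$. By Lemma \ref{lemstep}(a) if $D=h$, and by Section \ref{sechigh} if $D>h$,
\[
\E Z=O(n\hat f_D),\qquad \E\,\Pi_{D,2}\le n^{-c_3}\hat f_D.
\]
Here $Z$ is again the number of saturated links. Two such links either share a column or are counted by $\Pi_{D,2}$ for some pair $R$. So by \eqref{colbound}, $\E Z^2=O(n^{2-c_3}\hat f_D)$. Also w.v.h.p.\ $b=O(n^{-d-1+d\delta}Z)$. Hence $\E b^2=O(n^{-d-c_3+2d\delta}\beta)$, which proves \eqref{second}.

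Part (a) holds from every initial state. So by the Markov property, $\E[b(X_s)b(X_t)]\le(1+o(1))\beta^2$ whenever $s\ge t_0$ and $t\ge s+t_0$. For closer pairs of times we use \eqref{second}. This gives
\[
\E H^2/\nu^2\le1+o(1)+O(t_0n^{-K/4})+O(t_0n^{-c_2}/\nu)=1+o(1).
\]
Thus $H/\nu\to1$ in probability. A counting process with a continuous compensator is a time change of a unit rate Poisson process. So $N_F$ is the value of such a process at time $H$, and both limit statements follow. \qed

\subsection{The critical capacity}

We may pass to subsequences, and so assume that $D$ is constant or tends to infinity. If $D$ is constant, the blocking probability has a positive limit by Theorem \ref{thmprofile}. The second moment argument above then shows that, with probability tending to $1$, $\Theta(n^{K+2})$ calls are lost.

Let $D\to\infty$, and put $z=D-\log_d(\ln n/\gamma)$. Define
\[
\chi(z)=
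\begin{cases}
d^{\,z+1},&z\le0,\\
d^{\,z-\lfloor z\rfloor}+(d-1)(\lfloor z\rfloor+1),&z\ge-1.
\end{cases}
\]
The two expressions agree on $[-1,0]$, and $\chi$ is continuous and strictly increasing.

For $1\le k\le h$, let $\alpha=\gamma d^k/\ln n$, so that $\alpha<d$. Then $\xi_k=n^{1-\alpha+o(1)}$, and
\[
n^{-d}T_d(\xi_k)=n^{-\min\{d\alpha,\ \alpha+d-1\}+o(1)}.
\]
Each of a bounded number of levels above $h$ contributes a further factor $n^{-(d-1)+o(1)}$. Hence, when $z$ is bounded above,
\[
\nu=n^{K+2-\chi(z)+o(1)}.
\]
Also $\beta$ is decreasing in $D$ for $D\ge h$. The solution of $\chi(z)=K+2$ is
\[
z=j-1+\log_d\bigl(K+2-j(d-1)\bigr),\qquad j=\lfloor(K+1)/(d-1)\rfloor,
\]
which corresponds to $D^*(n)$. Theorem \ref{thmcap} now follows from Theorem \ref{thmblock}(b). \qed

\section{Concluding remarks}

For the link rule we have found the asymptotic blocking probability of BDAR for every fixed arrival rate, every $d\ge2$ and every capacity.

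For the route rule we have done so only for $\lambda\le1$, or $\lambda\le3$ when $d=2$, and larger arrival rates remain open. The restriction enters only through Lemma \ref{lemcontract}. The comparisons of columns and of rows hold for both rules and every $\lambda$, so the network always becomes homogeneous. What is missing is a stability estimate, uniform in $D$, for the single equation $F_k'=-\lambda J_k(p)+(k+1)p_{k+1}$ with $J$ given by \eqref{Broute}.

Our argument also leaves open whether the Markov chain mixes in time $O(\ln n)$ in total variation for every $\lambda$. Finally, Lemma \ref{lemsigns}(b) fails for routes with three or more links, so longer routes would need a different argument.

\end{document}
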